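\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Cl}{\operatorname{Cl}}
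\newcommand{\cone}{\operatorname{cone}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Rounding up the Mukai Inequality for Spherical Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 14M27; Secondary: 14J45, 14M25, 52B20}
\keywords{Fano variety, Mukai conjecture, Pseudo-index, Spherical variety}

\begin{abstract}
We show that a \(\QQ\)-factorial spherical Fano variety of pseudo-index \(\iota>3/2\) and Picard number \(\rho\) has dimension at least \((\lceil\iota\rceil-1)\rho\). The coefficient is optimal for every such \(\iota\), and the bound extends to log canonical Fano pairs. For integral \(\iota\ge2\), we deduce that the dimension is at least \(\iota\rho-t\), where \(t\le\rho\) is the rank of the minimal curves occurring in movable sums of minimal curves.
\end{abstract}

\maketitle

\section{Introduction}
All varieties below are complex.

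The Picard number \(\rho_X\) of a Fano variety \(X\) is constrained by its \emph{pseudo-index}
\[
\iota_X\coloneqq\min\{-K_X\cdot C\mid C\subseteq X\text{ an irreducible rational curve}\}.
\]
The generalised Mukai conjecture of Bonavero, Casagrande, Debarre, and Druel~\cite{BCDD} predicts that \((\iota_X-1)\rho_X\le\dim X\) for smooth \(X\), with equality only for \((\PP^{\iota_X-1})^{\rho_X}\). A proof appears in a recent preprint of OpenAI~\cite{OAI}, which Li~\cite{Li} has used to classify the next case. Pearson~\cite{Pea} has proved the version with the Fano index for ambiently smooth Fano varieties.

For singular varieties with a group action, the inequality is due to Casagrande~\cite{Cas} and Fujita~\cite{Fuj} in the toric case, to Pasquier~\cite{Pas} in the horospherical case, and to Gagliardi and Hofscheier~\cite{GH} in the symmetric case. These varieties are all \emph{spherical}: they are normal, and a Borel subgroup of a connected reductive group acts on them with an open orbit. Our starting point is the following theorem of Gagliardi, Hofscheier, and Pearson.

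\begin{thm}[{\cite[Theorem~1.2]{GHP}}]\label{thm:GHP}
Every \(\QQ\)-factorial spherical Fano variety \(X\) satisfies \((\iota_X-1)\rho_X\le\dim X\), and equality characterises \((\PP^{\iota_X-1})^{\rho_X}\).
\end{thm}

In this generality \(\iota_X\) is a rational number. We determine the best possible coefficient of \(\rho_X\) for every value \(\iota_X>3/2\), and find that it is a step function.

We allow a boundary. By a \emph{spherical log Fano pair} we mean a log canonical pair \((X,E)\), where \(X\) is a projective \(\QQ\)-factorial spherical variety, \(E\) is an effective \(\QQ\)-divisor, and \(-(K_X+E)\) is ample. We do not ask that \(E\) be invariant. The pseudo-index of the pair is the least degree of \(-(K_X+E)\) on a rational curve. As \(X\) is klt (see~\cite{Pas17}), the case \(E=0\) is exactly the setting of Theorem~\ref{thm:GHP}.

\begin{thm}[The rounded Mukai inequality]\label{thm:main}
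Let \((X,E)\) be a spherical log Fano pair of pseudo-index \(\iota\). If \(\iota>3/2\), then
\[
(\lceil\iota\rceil-1)\rho_X\le\dim X.
\]
If \(1<\iota\le3/2\), then \(\rho_X\le2\dim X\).
\end{thm}

For every rational \(\iota>3/2\), the infimum of \(\dim X/\rho_X\) over the \(\QQ\)-factorial spherical Fano varieties with \(\iota_X=\iota\) is exactly \(\lceil\iota\rceil-1\) (Example~\ref{ex:fractional}). The last assertion gives a bound on \(\rho_X\) which is uniform as \(\iota\to1\), whereas that of Theorem~\ref{thm:GHP} tends to infinity.

Rounding also has consequences when \(\iota_X\) is an integer, since a small boundary can raise the degrees of curves. For an integer \(k\le\iota_X\), consider the sums of rational curves of anticanonical degree \(k\) which are \emph{movable}, i.e.\ which have non-negative intersection with every effective divisor. Let \(t_k(X)\le\rho_X\) be the dimension of the subspace of \(N_1(X)_\QQ\) spanned by the curves occurring in these sums.

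\begin{thm}\label{thm:integral}
Let \(X\) be a \(\QQ\)-factorial spherical Fano variety, and let \(k\) be an integer with \(2\le k\le\iota_X\). Then
\[
k\rho_X\le\dim X+t_k(X).
\]
In particular, \(k\rho_X\le\dim X\) if a birational morphism to a projective variety contracts all rational curves of degree \(k\).
\end{thm}

For \(k=\iota_X\), replacing \(t_k(X)\) by \(\rho_X\) gives back the Mukai inequality. Equality holds for smooth varieties with any prescribed values \(0\le t_k(X)\le\rho_X\) (Example~\ref{ex:tower}).

\begin{rem}
For smooth \(X\), the method of~\cite{OAI} gives linearly independent classes \(\beta_1,\dots,\beta_{\rho_X}\) of connected rational \(1\)-cycles with \(\sum(-K_X\cdot\beta_j-1)\le\dim X\); see~\cite[Section~2]{Li}. This yields the weaker form of Theorem~\ref{thm:integral} in which \(t_k(X)\) is replaced by the rank of \emph{all} rational curves of degree \(k\). In Example~\ref{ex:tower} that rank is \(\rho_X-1\), while \(t_k(X)=0\).
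\end{rem}

As in~\cite{GH,GHP}, we estimate from both sides the coefficients of a Borel-invariant divisor \(\sum x_DD\sim_\QQ-(K_X+E)\), chosen by a linear program. Those papers estimate \(\sum x_D\), and the upper bound in~\cite{GHP} comes from the complexity theorem of~\cite{BMSZ}. We estimate \(\sum\lceil x_D\rceil\) instead. In Theorem~\ref{thm:key} we find a divisor with
\[
\sum\lceil x_D\rceil\le\dim X+\rho_X
\]
which lies on a face of the moment polytope whose edges all have length at least \(\iota\). In Proposition~\ref{prop:polytope} we bound \(\sum\lceil x_D\rceil\) from below on any such face.

\section{Defining the polyhedron \texorpdfstring{\(\widetilde P\)}{P-tilde}}
We collect the standard facts that we need; see~\cite{Kno,Bri89,Bri97,Lun} and~\cite[Sections~15, 17, 29, 30]{Tim}. Our notation is close to that of~\cite{GHP}.

Let \(G\) be the product of a torus and a simply connected semisimple group, with Borel subgroup \(B\), and let \(X\) be a projective \(\QQ\)-factorial spherical \(G\)-variety. Let \(\Delta\) be the set of \(B\)-invariant prime divisors, and let \(\D\subseteq\Delta\) be the set of \emph{colors}, those which are not \(G\)-invariant. Let \(\M\) be the lattice of weights \(u\) of \(B\)-semi-invariant rational functions \(f_u\), let \(\N\) be its dual, and put \(\rk X=\rk\M\). We embed \(\M\) in \(\ZZ^\Delta\) by \(u_D\coloneqq\ord_Df_u\).

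\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item\label{S1} The set \(\Delta\) generates the effective cone, and \(\Cl(X)=\ZZ^\Delta/\M\). Thus \(\#\Delta=\rho_X+\rk X\).

\item\label{S2} The \(G\)-invariant valuations form a cone \(\V\subseteq\N_\QQ\). The cone \(\T\coloneqq-\V^\vee\) is generated by a linearly independent set \(\Sigma\) of primitive elements of \(\M\), the \emph{spherical roots}. If \(D\) is \(G\)-invariant, then \(\sigma_D\le0\) for all \(\sigma\in\Sigma\).

\item\label{S3} Each color is moved by (the minimal parabolic subgroup of) some simple root \(\alpha\). If \(\alpha\in\Sigma\), then \(\alpha\) moves two colors, said to be of type \(a\). Otherwise \(\alpha\) moves at most one color, which is of type \(2a\) if \(2\alpha\in\Sigma\), and of type \(b\) if not.

Let \(\sigma\in\Sigma\). For \(D\) of type \(a\), we have \(\sigma_D=1\) if \(\sigma\) is a simple root moving \(D\), and \(\sigma_D\le0\) otherwise. For \(D\) of type \(2a\), we have \(\sigma_D=2\) if \(\sigma=2\alpha\), and \(\sigma_D\le0\) otherwise. For \(D\) of type \(b\), we have \(\sigma_D=\langle\alpha^\vee,\sigma\rangle\).

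\item\label{S4} Let \(\omega_D\) be the \(B\)-weight of the canonical section of \(D\in\Delta\). Then \(\langle\alpha^\vee,\omega_D\rangle=0\) unless \(\alpha\) moves \(D\). In that case it equals \(2\) for type \(2a\), and \(1\) for types \(a\) and \(b\).

\item\label{S5} We have \(-K_X\sim\sum m_DD\) with integers \(m_D\ge1\), and \(m_D=1\) unless \(D\) is a color of type \(b\). We write \(m=(m_D)\in\ZZ^\Delta\).

\item\label{S6} The \(G\)-orbit with colored cone \(\C\) has normal closure and weight lattice \(\M\cap\C^\perp\). Its valuation cone is the image of \(\V\).

\item\label{S7} There is a smooth projective toroidal resolution \(X'\to X\). Its fan subdivides \(\V\), and may be chosen to contain any given ray of \(\V\). The \(G\)-invariant prime divisors \(X'_w\), indexed by the primitive ray generators \(w\), have simple normal crossings. The colors \(D'\) of \(X'\) are basepoint free and contain no \(G\)-orbit. Moreover, \(-K_{X'}\sim\sum_wX'_w+\sum_{D\in\D}m_DD'\).
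\end{enumerate}

\begin{defin}
For a \(\QQ\)-divisor \(H\) on \(X\), we put
\[
P_H\coloneqq\Big\{x\in\QQ_{\ge0}^\Delta\;\Big|\;\sum x_DD\sim_\QQ H\Big\},\qquad\widetilde P_H\coloneqq P_H-\T.
\]
\end{defin}

The polytope \(P_H\) is a copy of the moment polytope of \(H\). Suppose that \(H\) is ample. Then the \(G\)-orbits correspond to the faces of \(P_H\) which are minimum loci of elements of \(\V\), and each such face is the moment polytope of the orbit closure. The bounded faces of \(\widetilde P_H\) are the faces of \(P_H\) obtained from interior points of \(\V\). By~\ref{S6} their orbits have no spherical roots, i.e.\ they are horospherical.

In particular, the vertices \(v\) of \(\widetilde P_H\) correspond to the closed orbits \(Y\). The support of \(v\) is \(\{D\in\Delta\mid Y\not\subseteq D\}\). Since \(X\) is \(\QQ\)-factorial, this set is a basis of \(\Cl(X)_\QQ\). We denote the dual basis of \(N_1(X)_\QQ\) by \((\gamma_{v,D})\), so that \(v_D=H\cdot\gamma_{v,D}\).

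\section{The rounded Mukai inequality for spherical varieties}

\subsection{Interpreting the edges of \texorpdfstring{\(\widetilde P\)}{P-tilde}}
The curves in the next lemma are those of Brion~\cite{Bri93}, and for \(H=-K_X\) part~(ii) is essentially~\cite[Proposition~4.2]{GH}. We include a proof because we need arbitrary polarisations.

\begin{lemma}\label{lem:curves}
Let \(H\) be an ample \(\QQ\)-divisor having degree at least \(\mu>0\) on every rational curve.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every bounded edge of \(\widetilde P_H\) has the form \([v,v+\ell\chi]\) with \(\chi\in\M\) and \(\ell\ge\mu\).
\item Every non-zero coordinate \(v_D\) of a vertex of \(\widetilde P_H\) is at least \(\mu\).
\item If \(v_D=\mu\), then \(\gamma_{v,D}\) lies in the span of the rational curves of degree \(\mu\).
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an orbit with weight lattice \(\ZZ\chi\), whose face of \(P_H\) is a segment of length \(\ell\) in units of \(\chi\). Suppose that it has no spherical root, or the spherical root \(\alpha\), or \(2\alpha\), where \(\alpha\) is a simple root. Its toroidal completion maps birationally onto its closure. This completion is parabolically induced from \(S=\PP^1\), \(\PP^1\times\PP^1\), or \(\PP^2\), respectively (see~\cite[Section~30]{Tim}).

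The pullback of \(H\) has the same moment segment as its restriction to \(S\). Indeed, the weights at the closed orbits are dominant for \(G\), and the other weights for \(S\) are obtained from them by convex combination or by subtracting multiples of \(\alpha\), so they are dominant too. If \(H|_S\) is \(\OO(a)\), \(\OO(a,b)\), or \(\OO(a)\), then \(\ell\) equals \(a\), \(\min(a,b)\), or \(a/2\), respectively. Hence \(X\) contains a rational curve of degree \(\ell\) in the first two cases, and of degree \(2\ell\) in the third. The first case proves~(i).

For~(ii), let \(Y\) be the closed orbit of \(v\). The Schubert curve in \(Y\) of a simple root \(\alpha\) has degree \(\sum_{D_1\in\Delta}v_{D_1}\langle\alpha^\vee,\omega_{D_1}\rangle\). If \(D\) has type \(b\) and is moved by \(\alpha\), this degree is \(v_D\) by~\ref{S4}, and we are done.

Otherwise the coordinate \(x_D\) is not minimal at \(v\) on \(\widetilde P_H\). This is because a \(G\)-invariant \(D\) contains a closed orbit, while a color of type \(a\) or \(2a\) has \(\sigma_D>0\) for some \(\sigma\in\Sigma\). So \(x_D\) decreases along an edge of \(\widetilde P_H\) at \(v\). If that edge is bounded, then \(v_D\ge\mu\) by~(i).

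If it is unbounded, it equals \(v-\QQ_{\ge0}\sigma\) with \(\sigma\in\Sigma\) and \(\sigma_D>0\). By~\ref{S2} and~\ref{S3}, \(\sigma\) is \(\alpha\) or \(2\alpha\) for a simple root \(\alpha\) moving \(D\), and the positive coordinates of \(\sigma\) are those of the colors moved by \(\alpha\). If \(\sigma=\alpha\) and the second color moved by \(\alpha\) contains \(Y\), then the Schubert curve again has degree \(v_D\). In the remaining cases, the edge meets \(P_H\) in a segment \([v,v-\ell\sigma]\) with \(\ell>0\). This segment is the face of an orbit of rank one with spherical root \(\sigma\). The computation above gives \(v_D\ge\ell\sigma_D\ge\mu\).

For~(iii), let \(A\) be a divisor of degree zero on all rational curves of \(H\)-degree \(\mu\). The \(H\)-degrees of curves form a discrete set, and \(|A\cdot C|/(H\cdot C)\) is bounded. Therefore \(H\pm\varepsilon A\) satisfy the hypothesis of the lemma for small \(\varepsilon>0\). By~(ii), \(\mu\pm\varepsilon A\cdot\gamma_{v,D}\ge\mu\), so \(A\cdot\gamma_{v,D}=0\).
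\end{proof}

\subsection{Constructing a divisor with small round-up}
For \(\vartheta=\sum c_\sigma\sigma\in\T\), let \(\Sigma_\vartheta\coloneqq\{\sigma\mid c_\sigma>0\}\). The next proof takes place on a minimal log canonical stratum of the pair constructed in~\cite[Section~3.2]{GHP}. There we count zeros of a Hilbert polynomial, following Kobayashi and Ochiai~\cite{KO}, but in several variables as in~\cite{AF}.

\begin{prop}\label{prop:colors}
Let \(\vartheta\in\T\), and suppose that \(b\coloneqq m+\vartheta\) has non-negative coordinates. Then
\[
\sum_{D\in\D}\max\{\lceil b_D\rceil-1,0\}\le\dim X-\rk X+\#\Sigma_\vartheta.
\]
\end{prop}

\begin{proof}
Take \(X'\) as in~\ref{S7}. The face \(\V\cap\vartheta^\perp\) of \(\V\) spans \(\Sigma_\vartheta^\perp\). Choose a cone \(\C\) of the fan which lies in this face and has the same dimension. Its orbit closure \(Z\subseteq X'\) is smooth of dimension \(\dim X-\rk X+\#\Sigma_\vartheta\). By~\ref{S6}, \(Z\) has weight lattice \(\M\cap\QQ\Sigma_\vartheta\) and spherical roots \(\Sigma_\vartheta\).

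Let \(W\) be the set of ray generators \(w\notin\C\) which span a cone of the fan together with \(\C\). Each \(w\in W\) lies outside the span of \(\C\), so \(a_w\coloneqq-1-\langle w,\vartheta\rangle>-1\). Put \(Z_w=X'_w|_Z\) and \(L_D=D'|_Z\). Adding \(\divv f_\vartheta\) to the formula for \(-K_{X'}\) and applying adjunction gives
\begin{equation}\label{eq:adjunction}
K_Z-\sum_{w\in W}a_wZ_w+\sum_{D\in\D}b_DL_D\sim_\QQ0.
\end{equation}
Replacing \(\vartheta\) by \((1-\varepsilon)\vartheta\) for small rational \(\varepsilon>0\) changes neither \(\Sigma_\vartheta\) nor \(Z\), and decreases no \(\lceil b_D\rceil\). So we may assume that \(b_D>0\) for all \(D\in\Delta\), and that no \(a_w\) is an integer.

For \(s\in\ZZ^\D\), let
\[
N(s)\coloneqq\sum_{w\in W}\lceil a_w\rceil Z_w-\sum_{D\in\D}s_DL_D.
\]
We compute the cohomology of \(N(s)\) on the box \(0\le s_D\le\lceil b_D\rceil-1\). By~\eqref{eq:adjunction},
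\[
N(s)\sim_\QQ K_Z+\sum(\lceil a_w\rceil-a_w)Z_w+\sum(b_D-s_D)L_D.
\]
The coefficients of the \(Z_w\) lie in \((0,1)\), and those of the nef divisors \(L_D\) are positive. Some linear combination of the \(Z_w\) and \(L_D\) is ample, since any divisor on \(X'\) is linearly equivalent to a \(B\)-invariant one not involving the rays of \(\C\). After splitting off a small multiple of this combination, Kawamata--Viehweg vanishing gives \(H^i(Z,N(s))=0\) for \(i>0\).

The divisor \(N(0)\) is effective. We claim that \(H^0(Z,N(s))=0\) at every other point of the box. Suppose that \(N(s)\) has a non-zero section. Then it has a \(B\)-semi-invariant one, so \(N(s)+\divv(f_u|_Z)\ge0\) for some \(u\in\M\cap\QQ\Sigma_\vartheta\). As no \(Z_w\) is a component of an \(L_D\), we obtain
\begin{equation}\label{eq:effective}
\langle w,u\rangle\ge-\lceil a_w\rceil>\langle w,\vartheta\rangle\quad(w\in W),\qquad\sum_{D\in\D}(u_D-s_D)L_D\ge0.
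\end{equation}
The cone \(\V\) lies in \(\QQ\C+\cone(W)\), so the first condition gives \(\vartheta-u\in\cone(\Sigma_\vartheta)\). Put \(s_D=0\) for \(D\notin\D\). We check that \(u_D\ge s_D\) for every \(D\in\Delta\).

\emph{Case 1: \(D\) is \(G\)-invariant, or has type \(a\) and is moved by no root in \(\Sigma_\vartheta\).} Then \(m_D=1\), and \(\sigma_D\le0\) for all \(\sigma\in\Sigma_\vartheta\). Hence \(b_D\le1\) and \(s_D=0\). Also \(u_D\ge\vartheta_D=b_D-1>-1\), so \(u_D\ge0\).

\emph{Case 2: \(D\) has type \(b\) or \(2a\).} The weight \(\sum_{D_1\in\D}(u_{D_1}-s_{D_1})\omega_{D_1}\) of the effective divisor in~\eqref{eq:effective} is dominant. Pairing it with the coroot of a simple root moving \(D\) gives \(u_D\ge s_D\) by~\ref{S4}.

\emph{Case 3: \(D\) is moved by a simple root \(\alpha\in\Sigma_\vartheta\).} Then \(\alpha\) moves two colors \(D^\pm\) of \(X\) and two colors \(E^\pm\) of \(Z\). Apply~\ref{S4} to both varieties. It shows that each of \(L_{D^+},L_{D^-}\) contains exactly one of \(E^+,E^-\), with multiplicity one, and that no other \(L_{D_1}\) contains either. They contain different ones, because \(f_\alpha|_Z\) vanishes along both \(E^+\) and \(E^-\). So \(u_D-s_D\) is a multiplicity of the effective divisor in~\eqref{eq:effective}, and is non-negative.

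Thus \(f_u\) is regular on the complete variety \(X\). This forces \(u=0\), and then \(s=0\), proving the claim.

The Euler characteristic of \(N(s)\) is a polynomial in \(s\) of degree at most \(\dim Z\). On the box, it is non-zero exactly at the origin. Its mixed finite difference of order \(\lceil b_D\rceil-1\) in each variable \(s_D\) is therefore non-zero. Hence \(\sum_{D\in\D}(\lceil b_D\rceil-1)\le\dim Z\).
\end{proof}

\begin{thm}\label{thm:key}
Let \((X,E)\) be a spherical log Fano pair, and put \(H=-(K_X+E)\). Then some point \(x\) on a bounded face of \(\widetilde P_H\) satisfies
\[
\sum_{D\in\Delta}\lceil x_D\rceil\le\dim X+\rho_X.
\]
\end{thm}

\begin{proof}
We first show that the polytope \(P_H+P_E-m\subseteq\M_\QQ\) meets \(\T\). If it does not, then some primitive \(w\in\V\) is positive on it. Choose \(X'\) containing the divisor \(X'_w\). The sections of a \(G\)-linearised line bundle vanishing to at least a given order along \(X'_w\) form a \(G\)-submodule, and a proper submodule omits some \(B\)-eigenvector. Hence there are divisors \(e\in P_E\) and \(h\in P_H\) with \(\ord_we\le\ord_wE\) and \(\ord_wh=0\).

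Write \(e+h=m+\vartheta\). By~\ref{S7}, the log discrepancy of \(X'_w\) for \((X,e+h)\) is \(-\langle w,\vartheta\rangle<0\). It is at least the log discrepancy for \((X,E)\), which contradicts log canonicity.

We may therefore fix \(e\in P_E\) for which the polytope
\[
\Omega\coloneqq\Big\{\vartheta=\sum c_\sigma\sigma\;\Big|\;c_\sigma\ge0,\ m-e+\vartheta\ge0\Big\}\subseteq\QQ\Sigma
\]
is non-empty. Let \(\vartheta\) be a vertex of \(\Omega\) maximising \(\sum c_\sigma\), and put \(x=m-e+\vartheta\in P_H\).

By maximality, \(x+\tau\notin\widetilde P_H\) for every non-zero \(\tau\in\T\). So the face of \(\widetilde P_H\) containing \(x\) in its relative interior is bounded.

At the vertex \(\vartheta\), at least \(\#\Sigma\) of the inequalities defining \(\Omega\) are equalities. Thus at least \(\#\Sigma_\vartheta\) coordinates of \(x\) vanish. Moreover \(x_D\le m_D+\vartheta_D\) for all \(D\), and this is at most \(1\) when \(D\notin\D\). By Proposition~\ref{prop:colors} and~\ref{S1},
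\[
\sum\lceil x_D\rceil\le(\#\Delta-\#\Sigma_\vartheta)+(\dim X-\rk X+\#\Sigma_\vartheta)=\dim X+\rho_X.\qedhere
\]
\end{proof}

\subsection{Rounding in a polytope with long edges}
This subsection is purely combinatorial. Let \((g_j)_{j\in\F}\) be a finite family in a \(\rho\)-dimensional \(\QQ\)-vector space \(V\), and let \(h\in V\). Assume that
\[
F=\Big\{x\in\QQ^\F_{\ge0}\;\Big|\;\sum x_jg_j=h\Big\}
\]
is non-empty and bounded.

\begin{defin}
The polytope \(F\) is \emph{\(k\)-long} if the following hold:
\begin{itemize}
\item every vertex has exactly \(\rho\) non-zero coordinates, each at least \(k\);
\item every edge has the form \([v,v+\ell\chi]\) with \(\chi\in\ZZ^\F\) and \(\ell\ge k\).
\end{itemize}
In this case the support of each vertex \(v\) indexes a basis of \(V\), whose dual basis we denote by \((\gamma_{v,j})\). We let \(t_k(F)\) be the dimension of the span of all \(\gamma_{v,j}\) with \(v_j=k\).
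\end{defin}

We shall work at a vertex minimising the sum of the coordinates. This idea comes from Casagrande's argument~\cite{Cas} and \O bro's special facets~\cite{Obr}.

\begin{prop}\label{prop:polytope}
Let \(k\ge2\) be an integer, let \(F\) be \(k\)-long, and let \(x\in F\) have positive coordinates. Then
\[
\sum_{j\in\F}\lceil x_j\rceil\ge(k+1)\rho-t_k(F).
\]
\end{prop}

\begin{proof}
We use induction on \(\rho\), the case \(\rho=0\) being trivial. Call a non-zero coordinate of a vertex \emph{short} if it is less than \(k+1\), and \emph{long} otherwise. Since \(k+1\le2k\), the definition gives:
\begin{itemize}
\item[(\(*\))] if \(v_j\) is short and an edge \([v,v+\ell\chi]\) as above has \(\chi_j<0\), then \(\chi_j=-1\) and \(\ell=v_j\).
\end{itemize}

Let \(v\) be a vertex minimising \(d(y)=\sum y_j\), and let \(I\) be its support. For each \(i\notin I\), there is one edge \([v,v+\ell_i\chi^i]\) on which the coordinate \(i\) becomes positive. The vector \(\chi^i\) is supported on \(I\cup\{i\}\). Put \(c_i=\chi^i_i\ge1\) and \(s_i=d(\chi^i)/c_i\ge0\). Every solution \(y\) of \(\sum y_jg_j=h\) satisfies
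\begin{equation}\label{eq:expand}
y=v+\sum_{i\notin I}\frac{y_i}{c_i}\chi^i.
\end{equation}

\emph{Step 1: a reduction.} Suppose that there is a short \(o\in I\) such that every \(\chi^i\) with \(\chi^i_o<0\) is supported on \(\{i,o\}\). Let \(R\) consist of \(o\) and these indices \(i\). By~\eqref{eq:expand} and~(\(*\)), \(\sum_{j\in R}x_j\ge v_o\). So \(\sum_{j\in R}\lceil x_j\rceil\) is at least \(k\), and is at least \(k+1\) if \(v_o\ne k\).

The vectors \(g_j\) with \(j\in R\) are multiples of \(g_o\). Let \(F'\) be the polyhedron defined by the images of \(h\) and \((g_j)_{j\notin R}\) in \(V/\QQ g_o\). It contains the restriction of \(x\). Each point of \(F'\) extends uniquely to a solution \(y\) vanishing on \(R\setminus\{o\}\), and~\eqref{eq:expand} gives \(y_o\ge v_o>0\).

Hence \(F'\) is identified with a face of \(F\) on which the coordinate \(o\) is positive, and \(F'\) is \(k\)-long. Its dual vectors pull back to dual vectors of \(F\) which vanish on \(g_o\). So \(t_k(F)\ge t_k(F')\), strictly if \(v_o=k\). The induction hypothesis for \(F'\) now gives the result.

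\emph{Step 2: the deficits.} We may now choose, for every short \(o\in I\), an index \(i(o)\notin I\) such that \(\chi^{i(o)}_o=-1\) and \(\chi^{i(o)}\) has a further non-zero coordinate in \(I\). The indices \(i(o)\) are distinct by~(\(*\)), as only one coordinate in \(I\) vanishes at the far end of an edge. We abbreviate \(\chi^{i(o)},c_{i(o)},s_{i(o)}\) to \(\chi^o,c_o,s_o\). For the same reason, \(\chi^o_{o'}\ge0\) for all short \(o'\ne o\).

By~\eqref{eq:expand},
\[
\sum_{j\in\F}\lceil x_j\rceil\ge\sum_{j\in I}v_j+\sum_{i\notin I}\big(\lceil x_i\rceil-(1-s_i)x_i\big).
\]
The term indexed by \(i\) is at least \(\min\{1,s_i\}\), because \(x_i>0\). Let \(O\) be the set of short \(o\) with \(s_o<1\). As short coordinates are at least \(k\), it suffices to prove
\begin{equation}\label{eq:goal}
\sum_{j\text{ long}}(v_j-k-1)\ge\sum_{o\in O}(1-s_o).
\end{equation}

For \(o\in O\) and long \(j\in I\), set \(w_{oj}=\max\{-\chi^o_j,0\}\). Let \(p_o=\sum_{j\text{ long}}w_{oj}\), and let \(q_o\) be the sum of the positive coordinates of \(\chi^o\) in \(I\). Then
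\[
1-s_o=\frac{1+p_o-q_o}{c_o}\in(0,1].
\]
So \(q_o\le p_o\). Since \(p_o+q_o\ge1\), we also have \(p_o\ge1\). Call \(o\) \emph{critical} if \(p_o=q_o\) and \(c_o=1\). A non-critical \(o\) has \(1+q_o\le p_o\) or \(1-s_o\le1/2\). Consequently
\begin{equation}\label{eq:share}
\frac{1-s_o}{p_o}\le\frac1{1+q_o}\ \text{ if \(o\) is not critical},\qquad
\frac{1-s_o}{p_o}\le\frac1{1+q_o}+\frac1{1+q_o}\ \text{ if \(o\) is critical}.
\end{equation}
Inequality~\eqref{eq:goal} will follow once we show, for each long \(j\), that
\begin{equation}\label{eq:local}
v_j-k-1\ge\kappa_j\coloneqq\sum_{o\in O}w_{oj}\frac{1-s_o}{p_o}.
\end{equation}

\emph{Step 3: admissible sequences.} Fix a long \(j\), and put \(O_j=\{o\in O\mid w_{oj}>0\}\). We may assume that \(O_j\ne\emptyset\). Draw an arrow \(o\to o'\) in \(O_j\) when \(\chi^o_{o'}>0\). At most \(q_o\) arrows leave \(o\). A sequence \(o_1,\dots,o_r\) of distinct elements of \(O_j\) is \emph{admissible} if no arrow goes from an earlier term to a later one. Its \emph{weight} is \(\sum_aw_{o_aj}\).

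Let \(w\ge1\) be the largest weight of an admissible sequence. Order \(O_j\) uniformly at random, and retain the elements which come after all targets of their arrows. The result is admissible, and it contains \(o\) with probability at least \(1/(1+q_o)\). Therefore
\begin{equation}\label{eq:random}
w\ge\sum_{o\in O_j}\frac{w_{oj}}{1+q_o}.
\end{equation}

\emph{Step 4: walking along a sequence.} Let \(o_1,\dots,o_r\) be admissible of weight \(w\). We claim that \(v_j\ge k(w+1)\), and that \(v_j\ge k(w+2)\) if the sequence omits a critical element of \(O_j\).

We construct vertices \(v=v^0,\dots,v^r\), where the support of \(v^b\) is obtained from \(I\) by replacing \(o_a\) with \(i(o_a)\) for all \(a\le b\). Suppose that \(v^b\) is given, and let \(o\in O_j\setminus\{o_1,\dots,o_b\}\). The edge at \(v^b\) on which the coordinate \(i(o)\) becomes positive has direction
\[
\eta=\chi^o+\sum_{a\le b}n_a\chi^{o_a},\qquad n_a=\chi^o_{o_a}+\sum_{a<a'\le b}n_{a'}\chi^{o_{a'}}_{o_a},
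\]
where the formula for \(n_a\) expresses that \(\eta_{o_a}=0\). The \(n_a\) are non-negative integers, so
\[
\eta_j\le-w_{oj}-\sum_an_a.
\]
Take \(o=o_{b+1}\). Admissibility gives \(v^b_o=v_o\) and \(\eta_o=-1\). By~(\(*\)), this edge ends at \(v^{b+1}=v^b+v_o\eta\), which has the required support. The coordinate \(j\) drops by at least \(kw_{oj}\) in this step. Thus \(v_j\ge kw+v^r_j\ge k(w+1)\).

Now let \(o\in O_j\) be critical and omitted. There is an arrow from \(o\) to some \(o_a\), since otherwise we could put \(o\) first and increase the weight. So for \(b=r\) some \(n_a\) is positive, and \(\eta_j\le-2\). Since \(\eta_{i(o)}=c_o=1\), the edge is \([v^r,v^r+\ell\eta]\) with \(\ell\ge k\). Hence \(v^r_j\ge2k\), which proves the claim.

\emph{Step 5: proof of~\eqref{eq:local}.} By~\eqref{eq:share} and~\eqref{eq:random}, \(\kappa_j\le2w\). If some admissible sequence of weight \(w\) omits a critical element of \(O_j\), then Step~4 gives \(v_j-k-1\ge kw\ge\kappa_j\).

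Otherwise the critical elements of \(O_j\) have total weight \(w'\le w\). They satisfy \(q_o\ge1\), so~\eqref{eq:share} and~\eqref{eq:random} give \(\kappa_j\le w+w'/2\). This is at most \(2w-1\) unless \(w=w'=1\). In that case every one-term sequence has weight \(w\), so \(O_j\) has a single element and \(\kappa_j\le1=2w-1\). In either case, Step~4 gives \(v_j-k-1\ge kw-1\ge\kappa_j\).
\end{proof}

\subsection{Proof of the main theorems}
Let \((X,E)\) be a spherical log Fano pair of pseudo-index \(\iota\), and put \(H=-(K_X+E)\). Take \(x\) from Theorem~\ref{thm:key}, let \(\F\) be its support, and let \(F\) be the face of \(P_H\) of points supported on \(\F\). Then \(F\) is a bounded face of \(\widetilde P_H\). It has the form considered above, with \(V=\Cl(X)_\QQ\), \(g_D=[D]\), and \(h=[H]\).

Let \(k\) be an integer with \(2\le k\le\iota\), and let \(t\) be the dimension of the span of the rational curves of \(H\)-degree \(k\). By Lemma~\ref{lem:curves}, \(F\) is \(k\)-long and \(t_k(F)\le t\). Theorem~\ref{thm:key} and Proposition~\ref{prop:polytope} give
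\begin{equation}\label{eq:chain}
(k+1)\rho_X-t\le\sum\lceil x_D\rceil\le\dim X+\rho_X.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \(\iota>2\), apply~\eqref{eq:chain} with \(k=\lceil\iota\rceil-1\). Here \(k<\iota\), so \(t=0\).

If \(1<\iota\le2\), put \(k=\lceil2\iota\rceil-1\ge2\). Then \(2F\) is \(k\)-long and \(t_k(2F)=0\). Hence
\[
\lceil2\iota\rceil\rho_X\le\sum\lceil2x_D\rceil\le2\sum\lceil x_D\rceil\le2(\dim X+\rho_X).
\]
This gives \(\rho_X\le\dim X\) when \(\iota>3/2\), and \(\rho_X\le2\dim X\) otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
The rational curves of anticanonical degree \(k\) have finitely many numerical classes. Suppose that such a class \(\beta\) occurs in no movable sum of these classes. By~\ref{S1} and Farkas' lemma, some effective divisor is negative on \(\beta\) and non-positive on all of the classes. Let \(E\) be the sum of these divisors, one for each such \(\beta\).

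Since \(X\) is klt, \((X,\varepsilon E)\) is a spherical log Fano pair for small rational \(\varepsilon>0\). As in the proof of Lemma~\ref{lem:curves}(iii), curves of anticanonical degree greater than \(k\) still have degree greater than \(k\) for this pair. So its pseudo-index is at least \(k\), and each of its rational curves of degree \(k\) occurs in a movable sum. Now~\eqref{eq:chain} applies with \(t\le t_k(X)\).

Finally, suppose that a birational morphism contracts all rational curves of degree \(k\). The pullback of an ample divisor is \(\QQ\)-linearly equivalent to the sum of an ample and an effective \(\QQ\)-divisor. The latter is negative on all these curves, so \(t_k(X)=0\).
\end{proof}

\subsection{Some remarks on the remaining range}
For \(\iota\le1\) the rounded inequality is vacuous. For \(1<\iota\le3/2\) we have neither proved nor disproved it. There, Theorem~\ref{thm:main} and Example~\ref{ex:fractional} place the optimal coefficient of \(\rho_X\) between \(1/2\) and \(1\). Theorem~\ref{thm:key} needs no assumption on \(\iota\), so a positive answer to the following question would close the gap.

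\begin{question}
Let \(F\) be a \(1\)-long polytope with \(t_1(F)=0\). Does every \(x\in F\) satisfy \(\sum\lceil x_j\rceil\ge2\rho\)?
\end{question}

We also do not know whether Theorems~\ref{thm:main} and~\ref{thm:integral} hold for Fano varieties that are not spherical.

\section{Two examples}
We finish by showing that the bounds are optimal. For pairs, equality in the rounded inequality holds on \((\PP^k)^r\), where \(k=\lceil\iota\rceil-1\) and the boundary consists of one hyperplane from each factor with coefficient \(k+1-\iota\). For integral \(\iota\) this boundary is zero. For the other values of \(\iota\), the first example replaces it by a quotient singularity.

\begin{example}\label{ex:fractional}
Let \(\iota>1\) be rational and not an integer, and put \(k=\lceil\iota\rceil-1\). Write \(k+1-\iota=a/q\) with integers \(q>a\ge2\), not necessarily coprime. Fix an integer \(M>a\) with \(M+1\ge q\iota\). In \(\QQ^M\), put \(e_0=-e_1-\dots-e_M\) and \(w=(e_1+\dots+e_a)/q\). For \(r\ge1\), consider the lattice
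\[
(\ZZ^M+\ZZ w)\oplus\bigoplus_{b=1}^r\bigoplus_{l=1}^k\ZZ f_{b,l},\qquad\text{and put}\quad f_{b,0}=w-\sum_{l=1}^kf_{b,l}.
\]
The vectors \(e_0,\dots,e_M\) and \(f_{b,0},\dots,f_{b,k}\) are primitive. Let \(P\) be the polytope in the dual space on which all of them are at least \(-1\).

The polytope \(P\) projects onto the simplex \(S=\{u\mid\langle e_i,u\rangle\ge-1\text{ for all }i\}\). The fibre over \(u\) is a product of \(r\) standard \(k\)-simplices of side \(k+1+\langle w,u\rangle\). The minimum of this side length on \(S\) is \(k+1-a/q=\iota\), attained at a vertex. Hence \(P\) is combinatorially a product of \(r+1\) simplices, and it is the anticanonical polytope of a \(\QQ\)-factorial toric Fano variety \(X_r\).

The edges of \(P\) not contained in a fibre have lattice length at least \((M+1)/q\ge\iota\). The pseudo-index of a toric Fano variety is the least lattice length of an edge of its anticanonical polytope. Therefore
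\[
\iota_{X_r}=\iota,\qquad\rho_{X_r}=r+1,\qquad\dim X_r=kr+M,
\]
and \(\dim X_r/\rho_{X_r}\) tends to \(\lceil\iota\rceil-1\) as \(r\to\infty\).
\end{example}

\begin{example}\label{ex:tower}
Fix \(k\ge2\). Let \(Y_1=\PP^k\) with hyperplane class \(H_1\), and let \(Y_{r+1}=\PP_{Y_r}(\OO^{\oplus k}\oplus\OO(H_r))\) with tautological class \(H_{r+1}\). Then \(Y_r\) is a smooth toric variety of dimension \(kr\) and Picard number \(r\). The classes \(H_1,\dots,H_r\) generate its Picard group and its nef cone, and
\[
-K_{Y_r}=kH_1+\dots+kH_{r-1}+(k+1)H_r.
\]
For \(r\ge2\) the pseudo-index is \(k\), and the curves of degree \(k\) span the hyperplane \(H_r^\perp\). The class \(H_r\) is big, since each \(H_{i+1}-H_i\) is effective. So \(H_r\) defines a birational morphism contracting these curves, and \(t_k(Y_r)=0\).

Thus \(Y_r\) attains equality in Theorem~\ref{thm:integral}, while the Mukai inequality is strict by \(r\). The product \(Y_r\times(\PP^{k-1})^t\) attains equality with \(t_k=t\).
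\end{example}

\end{document}
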